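# A short proof of the Poincaré compression theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein's compression theorem says that, in a metastable range, a Poincaré embedding of $M\times I$ in $X\times I$ comes from an embedding of $M$ in $X$ exactly when its link is trivial. We give a direct proof that uses no embedding theorem. The complement of $M$ is the limit of a tower in which each stage is a homotopy pullback of the previous one. The proof also improves Klein's range $3p+4\le 2n$ to $3p+3\le 2n$.

## 1. Introduction

Let $(M,\partial M)$ and $(X,\partial X)$ be Poincaré pairs of dimension $n$, with $X$ connected, and let $I=[0,1]$. A Poincaré embedding of $M$ in $X$ is a homotopy decomposition $X\simeq M\cup_{\partial M}C$. It induces an embedding of $M\times I$ in $X\times I$, called its *decompression*. Precise definitions are in §2.

An embedding of $M\times I$ in $X\times I$ with complement $W$ comes with maps

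$$\nu\colon M\times 0\to W,\qquad i\colon X\times 0\to W,\qquad \rho\colon W\to X\times I\to X,$$

where $\rho i=\mathrm{id}$. Its *link is trivial* if, after $\rho$ is made a fibration, $\nu$ is homotopic over $X$ to $i\rho\nu$. In the notation of [K3], this says that $[\nu^+]\in[M^+,W]_X$ is trivial.

Write $\operatorname{codim}M\ge q$ if $M$ is homotopy equivalent to a complex of dimension at most $n-q$ and $\partial M\to M$ is $(q-1)$-connected.

**Theorem 1.** *Suppose that $\operatorname{codim}M\ge n-p\ge3$ and $3p+3\le 2n$. An embedding of $M\times I$ in $X\times I$ is concordant to the decompression of an embedding of $M$ in $X$ if and only if its link is trivial.*

There is no restriction on fundamental groups, orientability or $\partial X$.

### Previous results

Klein proved Theorem 1 for $3p+4\le 2n$ [K3, Theorem A]. He noted that $3p+3\le 2n$ suffices for smooth manifolds, by a theorem of Hodgson. The case $X=D^n$ goes back to Williams [Wi], whose embedding theorem Richter reproved without manifolds [R]. Klein also reports in [K3] that Richter proved an equivalent form of Theorem A for $\partial X=\emptyset$, using fibrewise Hopf invariants. Klein has recently proved a version for triads, again for $3p+4\le 2n$ [K6], and applied it to Poincaré surgery [K7].

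The proof in [K3] is a reduction to the relative Poincaré embedding theorem of [K2], which builds on [K1]. Most of the work lies in those two papers. Their method is to embed in high codimension and descend one dimension at a time, using fibrewise desuspension, truncation and Blakers–Massey theorems for cubes.

### What is new

The proof below uses none of that machinery. It consists of one lemma on sections of fibrations and one construction, which is repeated. To my knowledge the construction is new, as is the case $3p+3=2n$ for general Poincaré pairs.

The idea is as follows. A trivialisation of the link identifies $W$ with $M\cup_{\partial M}X$. The top face $X\times1$ then gives a degree-one section of $M\cup_{\partial M}X\to X$. More generally, given a degree-one section of $M\cup_{\partial M}D\to X$, let $D'$ be the homotopy preimage of $D$ under the section. We show that $M\cup_{\partial M}D'\to X$ again has a degree-one section, and that the connectivity bound has increased by $n-p-2$. The limit of this process is the complement.

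Two ingredients adapt known ideas. The correspondence between embeddings with trivial link and degree-one maps comes from Browder, Williams and Klein; see [B], [K3, §3] and [K5]. Lemma 2 is a form of the stable Euler class criterion for sections, as in Klein–Williams [KW], combined with duality for parametrised spectra, as in [K4]. We prove both in the form needed.

## 2. Definitions and standard facts

"Equivalence" means weak homotopy equivalence. A map is *$r$-connected* if its homotopy fibres are $(r-1)$-connected. This property is preserved by homotopy base change and cobase change. We regard any map as a pair by means of its mapping cylinder. The letter $\Lambda$ denotes an arbitrary local coefficient system.

For a map $A\to X$, let $\mathcal S(A\to X)$ be the $\infty$-category of spaces under $A$ and over $X$. It is presented by the model category of factorisations $A\to Y\to X$. In particular, equivalent objects are joined by a zigzag of equivalences of strict factorisations.

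**Poincaré pairs.** A homotopy finite pair $(N,\partial N)$ is *Poincaré of dimension $n$* if there are a rank-one local system $L$ and a *fundamental class* $[N]\in H_n(N,\partial N;L)$ such that the maps

$$\cap[N]\colon H^*(N;\Lambda)\to H_{n-*}(N,\partial N;L\otimes\Lambda),$$

$$\cap\,\partial[N]\colon H^*(\partial N;\Lambda)\to H_{n-1-*}(\partial N;L\otimes\Lambda)$$

are isomorphisms for all local systems on $N$ and on $\partial N$, respectively. The five lemma then gives $H^*(N,\partial N;\Lambda)\cong H_{n-*}(N;L\otimes\Lambda)$. The pair $(L,[N])$ is unique up to isomorphism. As in [K3], $N$ and $\partial N$ are cofibrant and $\partial N\to N$ is a cofibration.

**Embeddings** [K3, §2.4]. An *embedding* of $M$ in $X$ is a homotopy pushout square

$$\begin{array}{ccc}\partial M&\longrightarrow&C\\ \downarrow&&\downarrow\\ M&\xrightarrow{\ f\ }&X\end{array}$$

together with a factorisation $\partial X\to C\to X$ of the inclusion. The *complement* $C$ must be cofibrant and homotopy finite. The images of $[X]$ in

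$$H_n(X,C)\cong H_n(M,\partial M)\quad\text{and}\quad H_n(X,M\sqcup\partial X)\cong H_n(C,\partial M\sqcup\partial X),$$

with coefficients pulled back from $L$, must be fundamental classes. The *decompression* has underlying map $f\times\mathrm{id}_I$, and its complement is the double mapping cylinder

$$SC=(X\times0)\cup(C\times I)\cup(X\times1).$$

**Concordance.** An *elementary concordance* between embeddings with complements $C_0,C_1$ is a homotopy pushout decomposition $X\times I\simeq(M\times I)\cup_{\partial M\times I}V$, with a factorisation $\partial X\times I\to V\to X\times I$. It must restrict to the two embeddings at the ends, through equivalences $C_0\to V\leftarrow C_1$. *Concordance* is the equivalence relation this generates. In any dimension, the following two moves preserve the concordance class.

- **(C1)** Replace $C$ by an equivalent object of $\mathcal S(\partial M\sqcup\partial X\to X)$. For each equivalence in a zigzag, take $V$ to be its mapping cylinder.
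- **(C2)** Deform $(M,\partial M)\to(X,C)$ by a homotopy of maps of pairs. Take $V=C\times I$.

**Normal bordism.** Let $\xi$ be a stable spherical fibration of virtual rank zero over $N$, with orientation system $L$. For a pair $(E,E')$ over $N$, use Thom spectra to define

$$h_*(E,E')=\pi_*(E^\xi/E'^{\,\xi}).$$

This is a homology theory on pairs over $N$. The Hurewicz map and the Thom isomorphism give a natural map $h_n(E,E')\to H_n(E,E';L)$. A *stable fundamental class* is an element of $h_n(N,\partial N)$ that maps to a fundamental class.

Besides obstruction theory and the Serre spectral sequence, we use five classical facts.

- **Spivak** [S], [W2]. Every Poincaré pair has a stable fundamental class for some $\xi$.
- **Freudenthal.** If $F$ is a $(k-1)$-connected based space, $k\ge2$, then $F\to QF=\Omega^\infty\Sigma^\infty F$ is $(2k-1)$-connected.
- **Mather** [M]. The pullback of a homotopy pushout square along a fibration over its terminal space is a homotopy pushout square.
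- **Hurewicz–Whitehead.** A map of connected spaces is $m$-connected if it is an isomorphism on $\pi_1$ and its relative homology vanishes in degrees at most $m$ for all local coefficients.
- **Wall** [W1]. A connected CW complex with finitely presented fundamental group $G$ is homotopy finite if the chain complex of its universal cover is chain equivalent to a bounded complex of finitely generated free $\mathbb ZG$-modules.

## 3. Sections from fundamental classes

A section of a fibration gives a lift of the fundamental class of the base. In a stable range the converse holds.

**Lemma 2.** *Let $(N,\partial N)$ be a Poincaré pair of dimension $n$ with stable fundamental class $c$. Let $\varphi\colon(E,E')\to(N,\partial N)$ be a map of pairs such that $E\to N$ is a $k$-connected fibration, $k\ge2$. Suppose that $\tilde c\in h_n(E,E')$ satisfies $\varphi_*\tilde c=c$.*

*(a) If $E'=\varphi^{-1}(\partial N)$ and $N$ is homotopy equivalent to a complex of dimension less than $2k$, then $\varphi$ has a section $s$ with $s_*c=\tilde c$.*

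*(b) If $E'\to\partial N$ is the identity and $n<2k$, then the section $\partial N=E'\to E$ extends over $N$.*

*Proof.* We use duality to find a stable section, and then apply Freudenthal's theorem.

Consider the stable $\infty$-category whose objects $\mathcal E=(\mathcal E_N,\mathcal E_\partial)$ consist of parametrised spectra over $N$ and $\partial N$, together with a map $\mathcal E_\partial\to\mathcal E_N|_{\partial N}$. Let $\mathbb S$ be the pair of constant sphere spectra. Define spectra

$$\Gamma(\mathcal E)=\operatorname{map}(\mathbb S,\mathcal E),\qquad \operatorname{Th}(\mathcal E)=\operatorname{cofibre}\Big(\operatorname*{hocolim}_{\partial N}\,\xi\wedge\mathcal E_\partial\to\operatorname*{hocolim}_{N}\,\xi\wedge\mathcal E_N\Big).$$

Then $c\in\pi_n\operatorname{Th}(\mathbb S)$, so $t\mapsto t_*c$ defines a natural transformation of exact functors

$$\Gamma(\mathcal E)\longrightarrow\Sigma^{-n}\operatorname{Th}(\mathcal E).\tag{1}$$

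We claim that (1) is an equivalence when $\mathcal E$ is bounded below. For the Eilenberg–Mac Lane objects $(H\Lambda,H\Lambda|_{\partial N})$ and $(0,H\Lambda)$, it induces the cap products with $[N]$ and $\partial[N]$, up to sign. These are isomorphisms. Since $N$ and $\partial N$ are homotopy finite, both functors lower connectivity by at most a fixed amount. Postnikov induction therefore proves the claim for bounded below objects of the forms $(\mathcal F,\mathcal F|_{\partial N})$ and $(0,\mathcal F)$. A general $\mathcal E$ maps to $(\mathcal E_N,\mathcal E_N|_{\partial N})$ with cofibre of the second form, so the claim follows.

Now let $\mathcal E$ have fibres $\Sigma^\infty(E_x)_+$ and $\Sigma^\infty(E'_x)_+$. Then $\pi_n\operatorname{Th}(\mathcal E)=h_n(E,E')$, and $\varphi$ induces $\varepsilon\colon\mathcal E\to\mathbb S$. By (1) there is a map $t\colon\mathbb S\to\mathcal E$ with $t_*c=\tilde c$. Since $(\varepsilon t)_*c=c$, applying (1) to $\mathbb S$ shows that $\varepsilon t\simeq\mathrm{id}$.

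For a space $F$, let $Q_1F$ be the homotopy fibre of $Q(F_+)\to QS^0$ over $1$. There is a natural map $F\to Q_1F$. A choice of base point splits $Q(F_+)$ as $QF\times QS^0$ and identifies this map with $F\to QF$. Apply $Q_1$ fibrewise to obtain a map $E\to Q_1E$ over $N$. By Freudenthal's theorem it is $(2k-1)$-connected.

The map $t$ and a homotopy $\varepsilon t\simeq\mathrm{id}$ amount to compatible sections of $Q_1E\to N$ and $Q_1E'\to\partial N$.

In case (a), the obstructions to lifting the first section to $E$ lie in groups $H^j(N;\Lambda)$ with $j\ge2k$, which vanish. Let $s$ be a lift. Here $\mathcal E_\partial=\mathcal E_N|_{\partial N}$, so $t$ is determined by its part over $N$. Thus $t$ is the stabilisation of $s$, and $s_*c=\tilde c$.

In case (b), $Q_1E'$ has contractible fibres. Compatibility therefore says that the section of $Q_1E$ extends the given section over $\partial N$, up to homotopy. The obstructions to lifting it to $E$ relative to $\partial N$ lie in groups $H^j(N,\partial N;\Lambda)$ with $j\ge2k>n$. These vanish by duality. ∎

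## 4. Constructing the complement

Assume the hypotheses of Theorem 1 on $M$, $p$ and $n$, and put $q=n-p$. The inequalities become

$$q\ge3,\qquad p\le2q-3.\tag{2}$$

Fix a map $f\colon M\to X$, and choose $\xi$ over $X$ with a stable fundamental class $c\in h_n(X,\partial X)$. All spaces in this section lie over $X$, and $h_*$ is always formed using $\xi$.

Put $B=\partial M\sqcup\partial X$, mapped to $X$ by $f$ and the inclusion. A *candidate* is a factorisation $B\to D\to X$. For a candidate $D$, set

$$Z(D)=M\cup_{\partial M}D.$$

This is an object of $\mathcal C=\mathcal S(\partial X\to X)$, whose terminal object is $X$. A *section* of $Z(D)$ is a morphism $\sigma\colon X\to Z(D)$ in $\mathcal C$. It has *degree one* if

$$\sigma_*\colon H_n(X,\partial X;L)\to H_n(Z(D),D;L)\cong H_n(M,\partial M;f^*L)$$

takes $[X]$ to a fundamental class.

**Proposition 3.** *Let $D$ be a candidate such that $Z(D)\to X$ is $r$-connected, $r\ge q$. Let $\sigma$ be a degree-one section of $Z(D)$. Then there is a map of candidates $D'\to D$ such that:*

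1. *$D'\to D$ is an $(r-1)$-connected fibration;*
2. *$Z(D')\to Z(D)$ is homotopic in $\mathcal C$ to the composite $Z(D')\to X\xrightarrow{\sigma}Z(D)$;*
3. *$Z(D')\to X$ is $(r+q-2)$-connected;*
4. *$Z(D')$ has a degree-one section.*

*Proof.* Represent $\sigma$ by a fibration $\varphi\colon Y\to Z(D)$ under $\partial X$ for which the composite $Y\to X$ is an equivalence. Since $Z(D)\to X$ is $r$-connected, $\varphi$ is $(r-1)$-connected.

Let $D'$, $E$ and $E'$ be the pullbacks of $Y$ to $D$, $M$ and $\partial M$. By Mather's theorem, $Y$ is the homotopy pushout of $E\leftarrow E'\to D'$. Hence

$$h_*(Y,D')\cong h_*(E,E'),$$

and likewise for ordinary homology.

Regard $c$ as an element of $h_n(Y,\partial X)$, and let $\tilde c$ be its image in $h_n(Y,D')\cong h_n(E,E')$. Since $\sigma$ has degree one, $c_M=\varphi_*\tilde c$ is a stable fundamental class of $M$. By (2) we have $p<2(q-1)\le2(r-1)$. So Lemma 2(a) gives a section

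$$s\colon(M,\partial M)\to(E,E')\qquad\text{with}\qquad s_*c_M=\tilde c.\tag{3}$$

The map $\partial X\to Y$ lands in $D'$. Together with $\partial M\xrightarrow{s}E'\to D'$, it makes $D'$ a candidate, and $D'\to D$ is a map of candidates. Write $Z'=Z(D')$. The section $s$ and the inclusion of $D'$ give a factorisation

$$Z'\longrightarrow Y\xrightarrow{\ \varphi\ }Z(D)$$

under $\partial X$ and over $X$. This proves assertions 1 and 2. Under excision, the map $(Z',D')\to(Y,D')$ induces $s_*$, both in $h_*$ and in ordinary homology.

*Proof of 3.* The maps $D'\to Z'$ and $D\to Z(D)$ are cobase changes of $\partial M\to M$, and $D'\to Y$ is a base change of the second one. All three are therefore $2$-connected. So $Z'$ is connected and $Z'\to Y$ is an isomorphism on $\pi_1$.

Take any local coefficients $\Lambda$ on $X\simeq Y$, and consider the Serre spectral sequence

$$H_a(M,\partial M;H_b(F;\Lambda))\Longrightarrow H_{a+b}(E,E';\Lambda),$$

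where $F$ is the fibre of $\varphi$. The groups on the left vanish for $a<q$ and for $0<b<r-1$. Hence $\varphi_*\colon H_m(E,E')\to H_m(M,\partial M)$ is bijective for $m\le r+q-2$. Its right inverse $s_*$ is therefore bijective in this range and injective in every degree. The exact sequence of the triple $(Y,Z',D')$ gives

$$H_m(Y,Z';\Lambda)=0\qquad\text{for }m\le r+q-2.$$

Assertion 3 follows from the Hurewicz–Whitehead theorem.

*Proof of 4.* By (3), the image of $c$ in $h_n(Y,D')$ comes from $h_n(Z',D')$. So $c$ maps to zero in $h_n(Y,Z')$, and hence lifts to $h_n(Z',\partial X)$. By (2),

$$n=p+q\le3q-3<4q-4\le2(r+q-2).$$

Thus Lemma 2(b), applied to a fibration replacing $Z'\to X$, gives a section $\sigma'$ of $Z'$. By assertion 2, its composite with $Z'\to Z(D)$ is homotopic to $\sigma$. The map $(Z',D')\to(Z(D),D)$ induces the identity of $H_n(M,\partial M;f^*L)$, so $\sigma'$ has degree one. ∎

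The space $X$ is itself a candidate, and every candidate maps to it. The *collapse* of an embedding with underlying map $f$ and complement $C$ is the section $X\simeq Z(C)\to Z(X)$.

**Theorem 4.** *Every degree-one section $\alpha$ of $Z(X)$ is homotopic in $\mathcal C$ to the collapse of an embedding with underlying map $f$.*

*Proof.* The map $X\to Z(X)$ is a cobase change of $\partial M\to M$, so it is $(q-1)$-connected. Its retraction $Z(X)\to X$ is therefore $q$-connected. Starting from $D_0=X$ and $\alpha$, apply Proposition 3 repeatedly. This gives a tower of fibrations of candidates

$$D_0\leftarrow D_1\leftarrow D_2\leftarrow\cdots.$$

With $r_j=q+j(q-2)$, the map $Z(D_j)\to X$ is $r_j$-connected and $D_{j+1}\to D_j$ is $(r_j-1)$-connected. Since $q\ge3$, we have $r_j\to\infty$.

Let $C$ be a cofibrant replacement of $\lim_jD_j$ under $B$. The homotopy groups of the tower stabilise in each degree, so $C\to D_j$ is $(r_j-1)$-connected. So is its cobase change $Z(C)\to Z(D_j)$. Letting $j\to\infty$ shows that $Z(C)\to X$ is an equivalence.

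The map $Z(C)\to Z(X)$ factors through $Z(D_1)$. By assertion 2 of Proposition 3, the section $X\simeq Z(C)\to Z(X)$ is therefore homotopic to $\alpha$. In particular, $[X]$ induces a fundamental class $[M]$ of $M$. It remains to check finiteness and duality for $C$.

The map $C\to X$ is $2$-connected, so $C$ is connected and $\pi_1C\cong\pi_1X$ is finitely presented. Pass to universal covers. Both $C_*(\widetilde X)$ and $C_*(\widetilde X,\widetilde C)$ are chain equivalent to bounded complexes of finitely generated free modules, the latter by excision to $(M,\partial M)$. Hence so is $C_*(\widetilde C)$. By Wall's theorem, $C$ is homotopy finite.

Let $[C]\in H_n(C,B;L)$ be the image of $[X]$. Cap products give a map of long exact sequences, commuting up to sign:

$$\begin{array}{ccccccccc}
\cdots&\to&H^j(M,\partial M)&\to&H^j(X)&\to&H^j(C)&\to&\cdots\\
&&\downarrow{\scriptstyle\cap[M]}&&\downarrow{\scriptstyle\cap[X]}&&\downarrow{\scriptstyle\cap[C]}\\
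\cdots&\to&H_{n-j}(M)&\to&H_{n-j}(X,\partial X)&\to&H_{n-j}(C,B)&\to&\cdots
\end{array}$$

The coefficients are $\Lambda$ in the top row and $L\otimes\Lambda$ in the bottom row, for any $\Lambda$ on $X$. By the five lemma, $\cap[C]$ is an isomorphism. Every local system on $C$ comes from $X$, so this is the first duality condition for $(C,B)$. The second holds because $\partial[C]=\partial[X]-\partial[M]$ is a fundamental class of $B$. ∎

## 5. Proof of Theorem 1

### Necessity

We first observe that the link is trivial if and only if

$$\nu\text{ is homotopic to }ig\text{ for some map }g\colon M\to X.\tag{4}$$

A trivial link clearly gives (4). Conversely, assume (4), make $\rho$ a fibration, and put $f=\rho\nu$. Then $g\simeq f$, so $\nu$ and $if$ lie in the same component of $\operatorname{Map}(M,W)$. Both lie in the fibre over $f$ of $\operatorname{Map}(M,W)\to\operatorname{Map}(M,X)$. This fibration has a section through $if$, so it is surjective on $\pi_1$ at that point. Hence $\nu$ and $if$ lie in the same component of the fibre, and the link is trivial.

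A decompression satisfies (4). Moreover, (4) is invariant under elementary concordance: both complements map by equivalences to $V$, and in $V$ the two maps $\nu$ are homotopic, as are the two maps $i$. This proves necessity.

### Sufficiency

Suppose that the link is trivial.

**Step 1: normalise the embedding.** By (C1), assume that $W\to X\times I$ is a fibration. Put $f=\rho\nu$. Extend the homotopy $\nu\simeq if$ to a homotopy of the map of pairs

$$(M\times I,\partial(M\times I))\to(X\times I,W).$$

By (C2) we may thus assume $\nu=if$. The underlying map $M\times I\to X\times I$ now agrees with $f\times\mathrm{id}$ on $M\times0$, so it is homotopic to $f\times\mathrm{id}$ relative to $M\times0$. Over $\partial(M\times I)$, lift this homotopy to $W$ relative to $M\times0$. By (C2) again, we may also assume that the underlying map is $f\times\mathrm{id}$.

Use the notation of §4 for this $f$. The complement $W$ is now a space under

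$$A=\partial(X\times I)\cup_{M\times0}\partial(M\times I)=T\cup_{\partial X\times1}(X\times1),$$

where

$$T=(X\times0)\cup(B\times I)\cup(M\times1).$$

The space $T$ is $Z$ applied to the mapping cylinder of $B\to X$. It is therefore a model for $Z(X)$ in $\mathcal C$.

**Step 2: extract a degree-one section.** The inclusion $M\times0\to\partial(M\times I)$ is $(q-1)$-connected, so $\partial(M\times I)\to M\times I$ is $q$-connected. Both $W\to X\times I$ and $T\to X\times I$ are homotopy cobase changes of this map. For $W$ this is part of the definition of an embedding. For $T$ it holds because $T\simeq X\cup_{M\times0}\partial(M\times I)$ and $M\times0\to M\times I$ is an equivalence.

It follows that $T$ and $W$ are connected, that $T\to W$ is an isomorphism on $\pi_1$, and that $H_*(X\times I,T;\Lambda)\to H_*(X\times I,W;\Lambda)$ is an isomorphism for all $\Lambda$. By the Hurewicz–Whitehead theorem, $T\to W$ is an equivalence. We obtain a section

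$$\alpha\colon X=X\times1\longrightarrow W\xleftarrow{\ \simeq\ }T\simeq Z(X).$$

To find its degree, use coefficients $L$ and the maps of triples

$$(X\times I,\partial(X\times I),X\times0)\to(X\times I,W,X\times0)\leftarrow(M\times I,\partial(M\times I),M\times0).$$

By the definition of an embedding, $[X]\times[I]$ has the same image in $H_{n+1}(X\times I,W)$ as some fundamental class of $M\times I$. By uniqueness of fundamental classes, the latter is $[M]\times[I]$ for a fundamental class $[M]$ of $M$. Apply the boundary homomorphisms of the triples. The classes $[X\times1]$ and $[M\times1]$ then have the same image in

$$H_n(W,X\times0)\cong H_n(T,X\times0)\cong H_n(M,\partial M).$$

Thus $\alpha_*[X]=[M]$, and $\alpha$ has degree one.

**Step 3: compare with a decompression.** By Theorem 4, $\alpha$ is the collapse of an embedding of $M$ in $X$ with underlying map $f$. Let $C$ be its complement. Like $W$, the space $SC$ lies under $A$ and over $X\times I$. By (C1), and since $X\times I\to X$ is an equivalence, it suffices to show that $W\simeq SC$ in $\mathcal S(A\to X)$.

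The space $A$ is the coproduct of $T$ and $X$ in $\mathcal C$. So an object $U$ of $\mathcal S(A\to X)$ is the same as a diagram $T\to U\leftarrow X$ in $\mathcal C$. When the first arrow is an equivalence, this diagram is determined up to equivalence by the homotopy class of the section $X\to U\simeq T$. For $U=W$, that section is $\alpha$.

To find the section for $U=SC$, put

$$T_C=(X\times0)\cup(C\times I)\cup(M\times1).$$

The map $T\to T_C$ is an equivalence, since both mapping cylinders are equivalent to $X$. The inclusion of $Z(C)=(C\times1)\cup(M\times1)$ in $T_C$ is a cofibration representing $Z(C)\to Z(X)$, and

$$SC=T_C\cup_{Z(C)}(X\times1).$$

Since $Z(C)\to X$ is an equivalence, so is $T\to T_C\to SC$. The resulting section is $X\simeq Z(C)\to T_C\simeq T$. This is the collapse, which is $\alpha$. Hence $W\simeq SC$ in $\mathcal S(A\to X)$, and the given embedding is concordant to the decompression. ∎
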